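# A simple proof that the least measurable cardinal can be the least weakly critical cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayut and Karagila proved that a measurable cardinal can be made the least measurable and the least weakly critical cardinal in a symmetric extension. We give a simpler proof, using Cohen forcing and an abelian group of bit flips. Flipping one bit shows that the tree property fails at every smaller uncountable regular cardinal, which excludes both kinds of large cardinal at once. The proof needs neither GCH nor the lifting theory for symmetric systems. We also give a short proof of the companion theorem on the least Mahlo cardinal.

## 1. Introduction

The following definitions are made in ZF. An uncountable cardinal $\kappa$ is:

- *measurable* if it carries a $\kappa$-complete nonprincipal ultrafilter;
- *weakly critical* if for every $A\subseteq V_\kappa$ there are transitive sets $X,Y$ with $\kappa,V_\kappa,A\in X\cap Y$ and an elementary embedding $j\colon X\to Y$ with critical point $\kappa$;
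- *inaccessible* if no member of $V_\kappa$ maps cofinally into $\kappa$;
- *Mahlo* if it is inaccessible and the regular cardinals below it form a stationary set.

In ZFC, weakly critical means weakly compact, so there are many weakly critical cardinals below the least measurable.

**Previous results.** Jech [6] showed that without choice $\omega_1$ can be measurable. Kaplan asked whether the least weakly critical cardinal can be the least measurable [4, Question 3.4]. The main theorem of Hayut and Karagila [5, Theorem 3.1] answers this positively, starting from one measurable cardinal. They prove the same for the least Mahlo cardinal [5, Theorem 3.6]. Their proofs are the only ones we know. The corresponding statement for the least inaccessible has greater consistency strength [5, 3], and we do not treat it here.

We prove both theorems in the following form.

**Theorem A.** *Let $V\models\mathrm{ZFC}$ and let $\kappa$ be measurable in $V$. There is a symmetric extension $W$ of $V$ in which $\kappa$ is the least measurable cardinal and the least weakly critical cardinal. Moreover, in $W$ there is a well-orderable $\alpha$-Aronszajn tree for every uncountable regular $\alpha<\kappa$.*

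**Theorem B.** *Under the same hypotheses, there is a symmetric extension $W'$ of $V$ in which $\kappa$ is the least measurable cardinal and the least Mahlo cardinal, and $W'_\kappa\models\mathrm{ZFC}$.*

Here $W_\kappa$ denotes $(V_\kappa)^W$, and similarly for other models.

**What is new.** Our main contribution is the model for Theorem A and the resulting proof. The proof in [5] assumes GCH in the ground model. The two compare as follows.

| Step | Proof in [5] | Proof here |
|---|---|---|
| Forcing | Adds nonreflecting stationary sets. Needs their stationarity, strategic closure, and homogeneity via a theorem of Vopěnka and Hájek. | Adds Cohen sets. Lower bounds are unions and automorphisms are bit flips. |
| Nothing below $\kappa$ | Stationary reflection for weakly critical cardinals. For measurables, cardinal preservation, an ultrapower by an external measure, and stationarity preservation. | One tree, which has no branch because a single bit can be flipped. |
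| $\kappa$ is weakly critical | The lifting theorem of [4] for $j$-decomposable systems, with a hypothesis weakened by re-examining its proof. | Ordinary lifting and a one-line translation of names. |

**Credit.** We keep the plan of [5]: an Easton product, finite supports, and embeddings between models of size $\kappa$. The remark on supports in Step 2 of Section 5 corresponds to their condition (3′). The single-bit argument is Feferman's [2]. Trees of finite modifications are classical, and ours was suggested by Kunen's factorization of Cohen forcing into adding a Suslin tree and then a branch [8]. Lemma 4 is the argument of Lévy–Solovay [9] and Jech [6].

**Tools.** Besides elementary forcing, we use four textbook facts.

1. *Symmetric extensions* [7, Lemmas 14.37 and 15.51]. Let $\Gamma$ be a group of automorphisms of $\mathbb P$, with a normal filter of subgroups. For $a\in\Gamma$, we have $p\Vdash\varphi(\tau)$ iff $ap\Vdash\varphi(a\tau)$. The class $\mathrm{HS}$ of hereditarily symmetric names is $\Gamma$-invariant. Its interpretation by a generic $G$ is a transitive model of ZF between $V$ and $V[G]$.

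2. *Easton's lemma* [7, Lemma 15.19]. Suppose $|\mathbb Q|\le\gamma$, and descending sequences of length at most $\gamma$ in $\mathbb R$ have lower bounds. Then every function from $\gamma$ to $V$ in an extension by $\mathbb Q\times\mathbb R$ lies in the extension by $\mathbb Q$.

3. *Silver's lifting lemma* [1, Proposition 9.1]. Let $j\colon M\to N$ be elementary, where $M,N$ are transitive models of ZFC without Power Set (with Collection). Let $G\subseteq\mathbb P$ be $M$-generic and $K\subseteq j(\mathbb P)$ be $N$-generic, with $j[G]\subseteq K$. Then $\tau^G\mapsto j(\tau)^K$ is an elementary embedding $M[G]\to N[K]$ extending $j$.

4. *Small embeddings.* Let $\kappa$ be measurable and $x\in H(\kappa^+)$. There are a transitive $M\prec H(\kappa^+)$ including $V_\kappa\cup\{x\}$, a transitive $N$ of size $\kappa$ with $N^{<\kappa}\subseteq N$, and an elementary $j\colon M\to N$ with critical point $\kappa$.

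To see Fact 4, take $M$ of size $\kappa$ and closed under ${<}\kappa$-sequences, and let $i$ be the ultrapower embedding by a measure on $\kappa$. Then $i(M)$ has the same closure. Take an elementary submodel of $i(M)$ of size $\kappa$ which has this closure and includes $i[M]\cup\{\kappa\}$. Let $N$ be its transitive collapse, and let $j$ be $i{\restriction}M$ followed by the collapse.

## 2. The model

Work in $V$. Let $I$ be the set of uncountable regular cardinals below $\kappa$, and let
$$D=\{(\alpha,\xi):\alpha\in I,\ \xi<\alpha\}.$$
We call $\{\alpha\}\times\alpha$ *column* $\alpha$. If $x$ is a subset of $D$ or a partial function on $D$, then $x_F$ is its part in the columns $\alpha\in F$. The notations $x_{\le\gamma}$, $x_{>\gamma}$ and so on are similar. A set $a\subseteq D$ is *Easton* if $|a_{\le\gamma}|<\gamma$ for every $\gamma\in I\cup\{\kappa\}$.

The symmetric system is as follows.

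- $\mathbb P$ consists of all functions from Easton sets to $\{0,1\}$, ordered by reverse inclusion.
- $\Gamma$ is the group of Easton sets under symmetric difference. An element $a\in\Gamma$ acts on $p\in\mathbb P$ by flipping the values of $p$ on $a\cap\operatorname{dom}p$.
- The filter is generated by the subgroups $\Gamma(F)=\{a\in\Gamma: a_F\text{ is finite}\}$, for finite $F\subseteq I$.

The filter is normal because $\Gamma$ is abelian. We call $F$ a *support* of a name if $\Gamma(F)$ fixes that name. Let $G\subseteq\mathbb P$ be generic, and let $W=\{\tau^G:\tau\in\mathrm{HS}\}$.

Both $\mathbb P$ and $\Gamma$ are subsets of $V_\kappa$, and $\mathbb P$ is countably closed.

**Lemma 1.** *If $\delta\le\kappa$ is an inaccessible limit of inaccessibles in $V$, then $\delta$ is inaccessible in $V[G]$. In particular, $\kappa$ is inaccessible in $V[G]$.*

*Proof.* Let $\gamma<\delta$ be inaccessible in $V$, and factor $\mathbb P$ as $\mathbb P_{\le\gamma}\times\mathbb P_{>\gamma}$. The first factor has size $\gamma$. The second is closed under unions of descending sequences of length at most $\gamma$. By Easton's lemma, every function from $\gamma$ to the ordinals in $V[G]$ lies in the extension by the first factor. So no such function is cofinal in $\delta$, and $\gamma$ has at most $(2^\gamma)^V<\delta$ subsets in $V[G]$. Such $\gamma$ are unbounded in $\delta$. ∎

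## 3. Nothing below $\kappa$

For $\alpha\in I$, let $c_\alpha\colon\alpha\to2$ be the generic function in column $\alpha$, with canonical name $\dot c_\alpha$. Write $s=^*t$ if $s$ and $t$ disagree at only finitely many points of their common domain. Put
$$T_\alpha=\{t\in2^{<\alpha}:t=^*c_\alpha\}.$$
A *branch* of $T_\alpha$ is a function $b\colon\alpha\to2$ all of whose proper initial segments lie in $T_\alpha$.

**Lemma 2.** *The tree $T_\alpha$ belongs to $W$, is well-orderable in $W$, and has no branch in $W$.*

*Proof.* By density, every proper initial segment of $c_\alpha$ is in $V$. Hence $T_\alpha$ is a subset of the well-orderable set $(2^{<\alpha})^V$, and it has the name
$$\{(p,\check t):t\in(2^{<\alpha})^V,\ p\Vdash\check t=^*\dot c_\alpha\}.$$
This name has support $\{\alpha\}$, since each element of $\Gamma(\{\alpha\})$ flips only finitely many bits of $c_\alpha$. So $T_\alpha\in W$.

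Next, $c_\alpha\notin W$. Suppose that $p\Vdash\tau=\dot c_\alpha$ with $\tau\in\mathrm{HS}$. Choose $(\alpha,\xi)\in D\setminus\operatorname{dom}p$ and let $a=\{(\alpha,\xi)\}$. Then $a$ fixes $p$. It also fixes $\tau$, because it lies in every $\Gamma(F)$. So $p\Vdash a\dot c_\alpha=\tau=\dot c_\alpha$. But $a\dot c_\alpha$ and $\dot c_\alpha$ are forced to differ at $\xi$.

Finally, let $b\in V[G]$ be a branch. It differs from $c_\alpha$ at finitely many points below each $\beta<\alpha$. By countable closure, $\alpha$ has uncountable cofinality in $V[G]$, so $b$ is a finite modification of $c_\alpha$. Hence $b\notin W$. ∎

Now work in $W$. If $\alpha<\kappa$ is uncountable and regular, then the same holds in $V$, so $\alpha\in I$. Each level of $T_\alpha$ consists of the finite modifications of one sequence of length less than $\alpha$, and so has size less than $\alpha$. Thus $T_\alpha$ is an $\alpha$-Aronszajn tree. We check that the usual proofs of the tree property apply to it without choice.

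**Corollary 3.** *In $W$, no $\alpha<\kappa$ is measurable or weakly critical.*

*Proof.* Suppose that $\alpha$ carries a measure. Bounded sets are null, so $\alpha$ is regular and $\alpha\in I$. Using a well-ordering of $T_\alpha$, choose $t_\beta\in T_\alpha$ of length $\beta$ for each $\beta<\alpha$. By completeness, for each $\gamma<\alpha$ there is a unique $b_\gamma$ on level $\gamma$ with $t_\beta{\restriction}\gamma=b_\gamma$ for almost all $\beta$. These sequences cohere, so their union is a branch. This contradicts Lemma 2.

Suppose that $\alpha$ is weakly critical. An embedding $j\colon X\to Y$ with critical point $\alpha$ fixes every function $f\colon\beta\to\alpha$ in $X$ with $\beta<\alpha$. Taking $A=f$, we see that no such function is cofinal in $\alpha$, since it would also be cofinal in $j(\alpha)$. So $\alpha\in I$.

Now take $A=T_\alpha$. The embedding fixes each node, so $T_\alpha\subseteq j(T_\alpha)$. By elementarity, $j(T_\alpha)$ contains a binary sequence $b$ of length $\alpha$, and any two of its members are related by $=^*$. Thus $b=^*t$ for all $t\in T_\alpha$, and $b$ is a branch. This again contradicts Lemma 2. ∎

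## 4. $\kappa$ is measurable

Fix a normal measure $U$ on $\kappa$ in $V$.

**Lemma 4.** *If $\lambda<\kappa$ and $f\in W$ is a regressive function on $\kappa\setminus\lambda$, then $f$ is constant on a set in $U$.*

*Proof.* Let $\tau\in\mathrm{HS}$ be a name for $f$ with support $F$. We first show:
$$\text{if } q\Vdash\tau(\check\xi)=\check\eta,\text{ then } q_F\Vdash\tau(\check\xi)=\check\eta. \tag{$*$}$$
Given $r\le q_F$, let $a$ be the set of points where $q$ and $r$ disagree. Then $a_F=\varnothing$, so $a$ fixes $\tau$. Hence $aq$ forces the same equation as $q$, and it is compatible with $r$. This proves $(*)$.

Let $p$ be any condition forcing that $\tau$ is a regressive function on $\kappa\setminus\lambda$. In $V$, choose for each $\xi\in\kappa\setminus\lambda$ a condition $q^\xi\le p$ deciding $\tau(\check\xi)$ to be some $\eta^\xi<\xi$. Since $F$ is bounded in $\kappa$, there are fewer than $\kappa$ possibilities for $q^\xi_F$. So the pair $(q^\xi_F,\eta^\xi)$ is constant on some $B\in U$. By $(*)$, any $q^\xi$ with $\xi\in B$ forces that $\tau$ is constant on $B$. The lemma follows by density. ∎

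In particular, every function in $W$ from $\kappa$ to an ordinal $\lambda<\kappa$ is constant on a set in $U$. So $U$ generates a $\kappa$-complete nonprincipal ultrafilter in $W$.

## 5. $\kappa$ is weakly critical

Call a name *small* if it belongs to $\mathrm{HS}\cap H(\kappa^+)^V$.

**Lemma 5.** *Every $x\in W$ with $x\subseteq W_\kappa$ has a small name.*

*Proof.* We argue by induction on rank. Write $x=\tau^G$ with $\tau\in\mathrm{HS}$. In $V[G]$, choose a small name for each member of $x$. By Lemma 1 we have chosen at most $\kappa$ names. Since $|\mathbb P|=\kappa$, they all lie in a set $Z\in V$ of at most $\kappa$ small names. Since $|\Gamma|=\kappa$, we may take $Z$ to be $\Gamma$-invariant. Then
$$\{(p,\sigma):\sigma\in Z,\ p\Vdash\sigma\in\tau\}$$
is a name for $x$ in $H(\kappa^+)$. It is fixed by every $a\in\Gamma$ that fixes $\tau$, so it is small. ∎

Fix $A\in W$ with $A\subseteq W_\kappa$, and consider the transitive set
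$$X=W_\kappa\cup\{\kappa,W_\kappa,A\}.$$
In $V$, take $j\colon M\to N$ as in Fact 4, where $M$ contains $I$, $\mathbb P$, $\Gamma$ and small names for $W_\kappa$ and $A$. Then $X\in M[G]$. We lift $j$ to $M[G]$ and show that its restriction to $X$ is the required embedding.

**Step 1: lifting.** The map $j$ fixes $V_\kappa$ pointwise. For $q\in j(\mathbb P)$, the Easton condition at $\kappa$ gives $q_{<\kappa}\in j(\mathbb P)\cap V_\kappa=\mathbb P$. Hence $j(\mathbb P)\cong\mathbb P\times\mathbb R$, where $\mathbb R=j(\mathbb P)_{\ge\kappa}$.

The forcing $\mathbb R$ is closed under unions of descending sequences of length less than $\kappa$. This holds in $N$, and hence in $V$, as $N^{<\kappa}\subseteq N$. Since $|N|=\kappa$, we can build an $N$-generic filter $H\subseteq\mathbb R$ in $V$ by meeting the dense sets one at a time. The filter $G$ is generic over $N[H]\subseteq V$, so
$$K=\{q\in j(\mathbb P):q_{<\kappa}\in G,\ q_{\ge\kappa}\in H\}$$
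is $N$-generic. As $j[G]=G\subseteq K$, the embedding lifts in $V[G]$ to $j\colon M[G]\to N[K]$.

**Step 2: $j(W_\kappa)$ and $j(A)$ belong to $W$.** In $V$, translate each $j(\mathbb P)$-name $\sigma\in N$ into a $\mathbb P$-name by the recursion
$$\sigma/H=\{(q_{<\kappa},\ \rho/H):(q,\rho)\in\sigma,\ q_{\ge\kappa}\in H\}.$$
Each $a\in\Gamma$ belongs to $j(\Gamma)$ and has no points in the columns from $\kappa$ on. So, by induction on $\sigma$,
$$(\sigma/H)^G=\sigma^K\qquad\text{and}\qquad a(\sigma/H)=(a\sigma)/H.$$

Suppose that the finite set $F\subseteq j(I)$ is a support of $\sigma$ in $N$. If $a\in\Gamma(F\cap\kappa)$, then $a_F=a_{F\cap\kappa}$ is finite, so $a$ fixes $\sigma$ and therefore $\sigma/H$. Thus $F\cap\kappa$ is a support of $\sigma/H$. By induction, if $\sigma$ is hereditarily symmetric in $N$, then $\sigma/H\in\mathrm{HS}$, and so $\sigma^K\in W$.

Membership in $\mathrm{HS}$ is absolute to $M\prec H(\kappa^+)$. So for each small name $\tau\in M$, the name $j(\tau)$ is hereditarily symmetric in $N$, and $j(\tau^G)=j(\tau)^K\in W$. This applies to our names for $W_\kappa$ and $A$.

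**Step 3: the witness.** By Step 2, the transitive set
$$Y=j(X)=j(W_\kappa)\cup\{j(\kappa),j(W_\kappa),j(A)\}$$
belongs to $W$. The map $j{\restriction}X\colon X\to Y$ is elementary and has critical point $\kappa$.

Each $x\in W_\kappa$ has a one-to-one enumeration in $M[G]$. Its length is less than $\kappa$ by Lemma 1, so $j(x)=j[x]$. By induction on rank, $j$ is the identity on $W_\kappa$. Thus $j{\restriction}X$ consists of the identity on $W_\kappa$ and at most three further pairs, all in $W$. Hence $j{\restriction}X\in W$.

It remains to check that each $B\in\{\kappa,W_\kappa,A\}$ belongs to $Y$. Write $B^{(\beta)}$ for the set of members of $B$ of rank less than $\beta$. For all $\beta<\kappa$ we have $B^{(\beta)}\in W_\kappa$. By elementarity, $j(B)^{(\kappa)}\in j(W_\kappa)\subseteq Y$. Also $j(B)^{(\beta)}=j(B^{(\beta)})=B^{(\beta)}$ for all $\beta<\kappa$, so $j(B)^{(\kappa)}=B$.

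Thus $\kappa$ is weakly critical in $W$. Together with Sections 3 and 4, this proves Theorem A. ∎

**Remark.** The proof did not need cardinal preservation. If GCH holds in $V$, as in [5], then $\mathbb P$ preserves cofinalities by Easton's theorem [7, Chapter 15]. In that case $W$, like the model of [5], has the same cardinals and cofinalities as $V$.

## 6. The least Mahlo cardinal

For Theorem B we shoot clubs, as in [5]. We add many clubs at each cardinal, so that homogeneity comes from permuting coordinates. We also use bounded supports. Choice then holds below $\kappa$, as it does in the models of [3], and small measurables need no separate argument.

For $\alpha\in I$, let $C_\alpha$ consist of the nonempty closed bounded subsets of $\alpha$ containing no inaccessible cardinal. Define a symmetric system as follows.

- $\mathbb P'$ consists of the functions $p$ with Easton domain and with $p(\alpha,\xi)\in C_\alpha$. Stronger conditions enlarge the domain and end-extend the values.
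- $\Gamma'$ is the group of permutations of $D$ that preserve each column. It acts by permuting coordinates.
- The filter is generated by the normal subgroups $\Gamma'(\beta)$, for $\beta<\kappa$, where $\Gamma'(\beta)$ is the pointwise stabilizer of $D_{<\beta}$.

Let $G'$ be generic and let $W'$ be the symmetric extension.

**Lemma 1 holds for $V[G']$.** For inaccessible $\gamma<\kappa$ we again have $|\mathbb P'_{\le\gamma}|=\gamma$. In $\mathbb P'_{>\gamma}$, the conditions whose values all have maximum above $\gamma$ are dense. A descending sequence of at most $\gamma$ such conditions has a lower bound: at each coordinate $(\alpha,\xi)$, take the union and add its supremum. This supremum is below $\alpha$ by regularity. If it is a new point, then it exceeds $\gamma$ and has cofinality at most $\gamma$, so it is not inaccessible. Easton's lemma now applies as before.

**Lemma 4 holds for $W'$.** Use a support $F=\beta<\kappa$. Only the choice of $a$ in the proof of $(*)$ changes. Given $r\le q_{<\beta}$, choose $a\in\Gamma'(\beta)$ moving $\operatorname{dom}q$ off $\operatorname{dom}r$ in every column $\alpha\ge\beta$. This is possible because both domains have fewer than $\alpha$ points in that column. Then $aq$ is compatible with $r$. The rest of the proof is unchanged, so $\kappa$ is measurable in $W'$.

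**Nothing below $\kappa$.** By the application of Easton's lemma above, every bounded subset of $\kappa$ in $V[G']$ has a $\mathbb P'_{\le\gamma}$-name for some $\gamma<\kappa$. Such names are hereditarily fixed by $\Gamma'(\gamma+1)$, so all these sets lie in $W'$. Since $\kappa$ is inaccessible in $V[G']$, they code all sets of rank less than $\kappa$. Hence
$$W'_\kappa=V[G']_\kappa\models\mathrm{ZFC}.$$

For each $\alpha\in I$, coordinate $(\alpha,0)$ adds a club in $\alpha$ containing no inaccessible of $V$, and hence no inaccessible of $V[G']$. So $W'_\kappa$ has no Mahlo cardinals. Being a model of ZFC, it has no measurable cardinals either. For $\alpha<\kappa$, both properties are absolute between $W'_\kappa$ and $W'$.

**$\kappa$ is Mahlo.** It is inaccessible in $V[G']$, hence in $W'$. Let $S$ be the set of inaccessible limits of inaccessibles below $\kappa$, computed in $V$. Then $S\in U$, and its members remain regular by Lemma 1.

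Suppose that a club $C\subseteq\kappa$ in $W'$ misses $S$. For $0<\xi<\kappa$, put $f(\xi)=\sup(C\cap\xi)$ if $\xi\in S$, and $f(\xi)=0$ otherwise. This function is regressive, so by Lemma 4 it is constant on an unbounded subset of $S$. That contradicts the unboundedness of $C$. Thus $S$ is stationary in $W'$, which proves Theorem B. ∎
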